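\documentclass[11pt, reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{fullpage}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem*{MT}{Main Theorem}

\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{algorithm}[equation]{Algorithm}

\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\def\defi{\textsf}
\def\phi{\varphi}
\def\epsilon{\varepsilon}
\def\kbar{\overline{k}}
\def\PP{\mathbb{P}}
\def\FF{\mathbb{F}}
\def\QQ{\mathbb{Q}}
\def\CC{\mathbb{C}}
\def\tr{\mathsf{t}}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\Jac}{Jac}
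\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}

\title{Gluing curves of genus 1 and 2 via a pencil of conics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Let $X$ and $Y$ be curves of genus $1$ and $2$ over a field of characteristic
  other than $2$. Hanselman, Schiavone and Sijsling gave an algorithm that
  lists the smooth plane quartics whose Jacobian, after a quadratic twist, is
  $(2,2,2)$-isogenous to $\Jac (X) \times \Jac (Y)$. Their formulas were found
  by numerical interpolation and checked by computer. We give a short proof of
  their theorem by plane projective geometry. The quartic is a single
  $3 \times 3$ determinant, and the twist is read off from the intersection of
  a line with a conic. The proof needs no machine computation and no genericity
  hypothesis, and it shows exactly which gluings are hyperelliptic.
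\end{abstract}

\maketitle

\section*{Introduction}

When a curve $Z$ of genus $3$ is a double cover of a curve of genus $1$, its
Jacobian splits up to isogeny into an elliptic curve and an abelian surface.
The gluing problem starts from the other end. One is given curves $X$ and $Y$
of genus $1$ and $2$ over a field $k$, divides $\Jac (X) \times \Jac (Y)$ by a
maximal isotropic subgroup of its $2$-torsion, and asks for a curve $Z$ whose
Jacobian is this quotient. If $Z$ is a plane quartic and $k$ is not
algebraically closed, then the quotient may only be a quadratic twist
$\mu \ast \Jac (Z)$, so the scalar $\mu$ has to be found as well.

\subsection*{Previous work}

The gluing of two elliptic curves was studied by Frey and Kani
\cite{frey-kani}. Howe, Lepr\'evost and Poonen \cite{hlp} gave equations for
gluing two or three elliptic curves along their $2$-torsion.

The problem above was solved by Hanselman, Schiavone and Sijsling \cite{hss}.
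They compute many quartics numerically from period matrices over $\CC$ and
interpolate the coefficients. They then verify the result by computer algebra,
using a theorem of Ritzenthaler and Romagny \cite{rr} that recovers a genus-$2$
factor from a bielliptic quartic. That theorem is in turn proved by
degenerating a construction of Bruin \cite{bruin} for Prym varieties. The
formulas of \cite{hss} are established for generic parameters, and the locus
where they degenerate is left open. A second method \cite[\S 3]{hss} uses plane
sections of a Kummer surface and may require an extension of $k$. The later
paper \cite{sw} deals with odd torsion. We know of no other proof of the
theorem for $2$-torsion.

The closest antecedent of our method is the work of Lombardo, Lorenzo
Garc\'ia, Ritzenthaler and Sijsling \cite[\S 2.1]{llrs}. Starting from $Z$ over
an algebraically closed field, they obtain $Y$ as a quotient of a dihedral
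cover of $\PP^1$, and they deduce an isogeny from the action on differentials.
Our correspondence between $Y$ and $Z$ is the same dihedral one, built in the
opposite direction. It is an instance of the bigonal construction
\cite{pantazis, donagi}. We also use the genus-$1$ incidence curve of two
conics, which is familiar from Poncelet's porism \cite{gh}. The description of
the subgroups in Proposition \ref{prop:data} is that of \cite[\S 1]{hss}, and
we reprove it.

\subsection*{Results in this paper}

We give a new proof of the main theorem of \cite{hss}.

\begin{MT}
  Let $X$ and $Y$ be curves of genus $1$ and $2$ over a field $k$ of
  characteristic other than $2$. Up to isomorphism over $k$, the output of
  Algorithm \ref{alg:glue} consists of exactly those pairs $(Z, \mu)$, with $Z$
  a smooth plane quartic over $k$ and $\mu \in k^* / (k^*)^2$, for which there
  is a quotient map
  \begin{equation*}
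    \Jac (X) \times \Jac (Y) \to \mu \ast \Jac (Z)
  \end{equation*}
  over $k$ by a maximal isotropic subgroup of $(\Jac (X) \times \Jac (Y))[2]$.
\end{MT}

As in \cite{hss}, the quotient carries its induced principal polarization.
Algorithm \ref{alg:glue} runs over the same data as the algorithm of
\cite{hss}, but it replaces the interpolated expressions by
\begin{equation*}
  Z : x^{-2} \det (\nu x^2 M - q \ell^2) = 0,
  \qquad
  \mu = - \nu \, q^{\tr} \adj (M) \, q .
\end{equation*}
Here $Y$ is written as $w^2 = q (t) r (t)$ with $q$ quadratic, $M$ is a conic
through the four roots of $r$, $\ell = y - z t$, and $\nu$ is an explicit
scalar. Our contribution is this formula and a direct proof of it that keeps
track of the polarization, the kernel and the base field. In Legendre form it
reproduces the expressions printed in \cite{hss} (Example \ref{ex:legendre}).
We neither use nor examine the computer files accompanying that paper.

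\subsection*{Applications}

The proof also settles the degenerate cases. The quotient by an indecomposable
maximal isotropic subgroup is always geometrically a Jacobian, and Theorem
\ref{thm:all} gives two explicit conditions that together say when it is
hyperelliptic. The first is the coincidence of cross ratios noted in
\cite[\S 1.4]{hss}. The second, a tangency condition, does not appear there.

\subsection*{Outline}

Section \ref{sec:criteria} translates a subgroup into the choice of a conic $M$
in a pencil, and gives a criterion for recognizing a gluing. Section
\ref{sec:projection} contains the construction, whose idea is as follows. The
cubic $w = q \ell$ meets $Y$ in two Weierstrass points and in four points above
the roots of $r - q \ell^2$. When the conic $M - q \ell^2$ breaks into two
lines, these four points break into two pairs. Either pair maps $Z$ to
$\Pic^2 (Y)$. The two maps have constant sum, and this accounts for the twist.
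Section \ref{sec:algorithm} deduces the Main Theorem and gives examples.

\subsection*{Notations and conventions}

The field $k$ has characteristic other than $2$ and algebraic closure $\kbar$.
An affine equation stands for its smooth projective model. Only the Jacobian of
$X$ matters, so we may write
\begin{equation*}
  X : w^2 = p_X (e) = c (e - e_1)(e - e_2)(e - e_3), \qquad Y : w^2 = p_Y (t),
\end{equation*}
with $p_X$ and $p_Y$ separable polynomials over $k$ and
$\deg p_Y \in \{ 5, 6 \}$. A bar denotes the hyperelliptic involution of $Y$.

For a principally polarized abelian variety $A$, we write $\mu \ast A$ for its
twist by $-1$ over $k (\sqrt{\mu})$. The adjoint of a homomorphism $\phi$ with
respect to the principal polarizations is $\phi^\dagger$. A \defi{gluing map}
is an isogeny with $\phi^\dagger \phi = 2$, that is, one that pulls the
polarization of its target back to twice that of its source. Gluing maps are
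the same as quotient maps by maximal isotropic subgroups of the $2$-torsion
\cite[\S 23]{mumford-av}. In particular, the kernel determines the polarized
target.

An effective divisor $D$ on a product of curves $Z \times Y$ that is finite
over both factors assigns a divisor $D (\zeta)$ on $Y$ to each $\zeta \in Z$,
and a divisor $D^{\tr} (Q)$ on $Z$ to each $Q \in Y$. The induced homomorphisms
$D$ and $D^{\tr}$ of Jacobians are adjoint, because pullback and norm are.

We use Torelli's theorem in the following form \cite{serre}. Over $\kbar$, a
curve is determined by its polarized Jacobian. For non-hyperelliptic curves
over any field, every isomorphism of polarized Jacobians equals $\pm f_*$ for a
unique sign and a unique isomorphism $f$ of curves.

\section{Gluing data and a criterion for gluing}\label{sec:criteria}

\subsection{The pencil of conics}

Consider a factorization $p_Y = q r$ over $k$, where
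\begin{equation*}
  q = q_0 + q_1 t + q_2 t^2, \qquad r = r_0 + r_1 t + \dots + r_4 t^4 .
\end{equation*}
We regard $q$ and $r$ as binary forms of degree $2$ and $4$, so that $\infty$
may be a root. Let $\beta_1, \dots, \beta_4$ be the roots of $r$, let
$\beta_5, \beta_6$ be those of $q$, and let $Q_i \in Y$ be the point above
$\beta_i$.

The map $t \mapsto (1 : t : t^2)$ identifies the $t$-line with the conic
\begin{equation*}
  C : \Delta = u_1^2 - u_0 u_2 = 0 .
\end{equation*}
We identify a polynomial $n_0 + n_1 t + n_2 t^2$ with the linear form
$n_0 u_0 + n_1 u_1 + n_2 u_2$ and with its column of coefficients. Thus $q$
defines the line $L$ through $\beta_5$ and $\beta_6$. For $\ell = y - z t$, the
linear form
\begin{equation*}
  \ell^2 = y^2 u_0 - 2 y z \, u_1 + z^2 u_2
\end{equation*}
defines the tangent to $C$ at the root of $\ell$. On the plane, $q \ell^2$
means the product of the two linear forms $q$ and $\ell^2$. We identify a
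quadratic form $M$ with the symmetric matrix for which $M (u) = u^{\tr} M u$,
and we put $M (u, u') = u^{\tr} M u'$.

The quadratic forms that restrict to $r$ on $C$ are
\begin{equation}\label{eq:M}
  M_\theta = M_0 - \theta \Delta =
  \begin{pmatrix}
    r_0 & r_1 / 2 & \theta / 2 \\
    r_1 / 2 & r_2 - \theta & r_3 / 2 \\
    \theta / 2 & r_3 / 2 & r_4
  \end{pmatrix} .
\end{equation}
Together with $\Delta$, they make up the pencil of conics through
$\beta_1, \dots, \beta_4$. No three of these points are collinear, so the
singular members of the pencil are three distinct line pairs. They are given by
the roots of the \defi{cubic resolvent}
\begin{equation}\label{eq:rho}
  \rho (\theta) = 4 \det M_\theta
  = \theta^3 - r_2 \theta^2 + (r_1 r_3 - 4 r_0 r_4) \theta
    + 4 r_0 r_2 r_4 - r_0 r_3^2 - r_1^2 r_4 .
\end{equation}
For $1 \le i < j \le 4$, let $\theta_{ij}$ be the root whose line pair contains
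the line $\beta_i \beta_j$. Thus $\theta_{12} = \theta_{34}$,
$\theta_{13} = \theta_{24}$ and $\theta_{14} = \theta_{23}$.

\subsection{Maximal isotropic subgroups}

Put $V_X = X [2]$ and $V_Y = \Jac (Y) [2]$. A subgroup of $V_X \times V_Y$ is
\defi{decomposable} if it is a product of subgroups of the two factors. Recall
from \cite[Chapter IIIa]{mumford-tata} that the non-zero elements of $V_Y$ are
the fifteen classes $[Q_i - Q_j]$. The Weil pairing of two of them is the
parity of the number of indices that they share, and
\begin{equation}\label{eq:rel}
  [Q_1 - Q_2] + [Q_3 - Q_4] = [Q_5 - Q_6] .
\end{equation}

\begin{definition}\label{def:datum}
  A \defi{gluing datum} $(q, \gamma)$ consists of a factorization $p_Y = q r$
  as above, with $q$ monic as a polynomial in $t$, and an element
  $\gamma \in \PGL_2 (k)$ that maps the roots of $\rho$ onto those of $p_X$. We
  put $T_{ij} = (\gamma (\theta_{ij}), 0) \in V_X$ and
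  \begin{equation*}
    G (q, \gamma) = \langle (T_{ij}, [Q_i - Q_j]) : 1 \le i < j \le 4 \rangle .
  \end{equation*}
\end{definition}

\begin{proposition}\label{prop:data}
  The groups $G (q, \gamma)$ are exactly the Galois stable indecomposable
  maximal isotropic subgroups of $V_X \times V_Y$.
\end{proposition}

\begin{proof}
  Let $G$ be maximal isotropic, and put $H_X = G \cap V_X$ and
  $H = G \cap V_Y$. Since $G = G^\perp$, the projections of $G$ are
  $H_X^\perp \subset V_X$ and $H^\perp \subset V_Y$. So $G$ is the preimage of
  the graph of an isomorphism $H^\perp / H \to H_X^\perp / H_X$. If $G$ is
  indecomposable, then these quotients are non-zero, which forces $H_X = 0$ and
  $\# H = 2$. Conversely, let $H \subset V_Y$ have order $2$. Any bijection
  between the non-zero elements of $H^\perp / H$ and of $V_X$ is linear and
  preserves the pairings, since both spaces have dimension $2$ over $\FF_2$. It
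  therefore defines an indecomposable isotropic subgroup $G$ of order $8$. This
  subgroup is Galois stable if and only if $H$ is stable and the bijection is
  equivariant.

  A stable $H = \langle [Q_5 - Q_6] \rangle$ is the same as a factor $q$ over
  $k$. By \eqref{eq:rel}, the rule $[Q_i - Q_j] \mapsto \theta_{ij}$ identifies
  the non-zero elements of $H^\perp / H$ with the roots of $\rho$, compatibly
  with the Galois action. A bijection from these roots to
  $\{ e_1, e_2, e_3 \}$ extends to a unique M\"obius transformation $\gamma$,
  which is defined over $k$ if and only if the bijection is equivariant. The
  elements listed in Definition \ref{def:datum} then lie in $G$, and they
  generate it by \eqref{eq:rel}.
\end{proof}

\subsection{Genus-1 curves from the pencil}

Let $M$ and $N$ be forms over $k$ that span the pencil, with $M$ non-singular.
The curve
\begin{equation*}
  E_{M, N} : \quad M (u) = 0, \quad v^2 = N (u)
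\end{equation*}
in $\PP^3$ is a double cover of the conic $M = 0$ branched at
$\beta_1, \dots, \beta_4$. It is therefore smooth of genus $1$. Let $P_i$ be
its point above $\beta_i$. The next lemma is classical.

\begin{lemma}\label{lem:jac}
  There is an isomorphism over $k$ from $\Jac (E_{M, N})$ to the elliptic curve
  $w^2 = - \det (s M + N)$. It sends $[P_i - P_j]$ to $(s_{ij}, 0)$, where
  $s_{ij} M + N$ is the line pair that contains the line $\beta_i \beta_j$.
\end{lemma}

\begin{proof}
  The quadrics containing $E = E_{M, N}$ are $s M + N - v^2$ and, for
  $s = \infty$, the cone $M$. The rulings of a quadric surface correspond to
  the square roots of its determinant. So the rulings in this pencil are
  parametrized over $k$ by the curve $w^2 = - \det (s M + N)$; see
  \cite[\S 2]{bruin} and \cite{wang}. The lines of a ruling cut out a divisor
  class of degree $2$ on $E$. Conversely, the lines spanned by the effective
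  divisors in such a class sweep out a ruling. This identifies the curve of
  rulings with $\Pic^2 (E)$.

  The cone $M$ gives the $k$-rational class $[2 P_j]$, which we take as the
  origin. For $s = s_{ij}$ the quadric is a cone $v^2 = n n'$, where $n = 0$ is
  the line $\beta_i \beta_j$. Its line $v = n = 0$ cuts out $P_i + P_j$, and
  $[P_i + P_j] - [2 P_j] = [P_i - P_j]$.
\end{proof}

\begin{remark}\label{rem:quartic}
  For $(M, N) = (\Delta, M_0)$, the lemma says that the Jacobian of
  $v^2 = r (t)$ is $w^2 = - \rho (-s) / 4$, with $s_{ij} = - \theta_{ij}$. This
  also yields a cubic $p_X$ when $X$ is given by a quartic polynomial.
\end{remark}

\subsection{Recognizing a gluing}

For $E = E_{M, N}$, put
\begin{equation*}
  G_E = \langle ([P_i - P_j], [Q_i - Q_j]) : 1 \le i < j \le 4 \rangle
  \subset (\Jac (E) \times \Jac (Y)) [2] .
\end{equation*}

\begin{lemma}\label{lem:crit}
  Over $\kbar$, let $\pi : Z \to E$ be a double cover of genus $3$, and let $D$
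  be an effective divisor on $Z \times Y$ that is finite over both factors.
  Suppose that
  \begin{enumerate}
    \item for general $Q \in Y$, the classes of $D (D^{\tr} (Q)) - 2 Q$ and of
      $\pi_* D^{\tr} (Q)$ do not depend on $Q$;
    \item $D^{\tr} (Q_i) = \pi^* P_i$ for $1 \le i \le 4$.
  \end{enumerate}
  Then $\phi = \pi^* + D^{\tr} : \Jac (E) \times \Jac (Y) \to \Jac (Z)$ is a
  gluing map with kernel $G_E$.
\end{lemma}

\begin{proof}
  By (i) we have $D D^{\tr} = 2$ and $\pi_* D^{\tr} = 0$ on $\Jac (Y)$. Taking
  adjoints gives $D \pi^* = 0$. As $\pi_* \pi^* = 2$, it follows that
  $\phi^\dagger \phi = 2$. Source and target both have dimension $3$, so $\phi$
  is an isogeny of degree $8$. By (ii), it sends each generator of $G_E$ to
  $2 \pi^* [P_i - P_j] = 0$. Finally, $G_E$ has order at least $8$, since it
  surjects onto $\Jac (E) [2]$ and contains $(0, [Q_5 - Q_6])$ by
  \eqref{eq:rel}.
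\end{proof}

The first application is the well-known fiber product construction.

\begin{proposition}\label{prop:fiber}
  Let $E = E_{\Delta, M_0}$ be the curve $v^2 = r (t)$. Over $\kbar$ there is a
  gluing map with kernel $G_E$ onto the Jacobian of a hyperelliptic curve.
\end{proposition}

\begin{proof}
  Let $Z$ have function field $\kbar (t, \sqrt{q}, \sqrt{r})$. It is a double
  cover of the conic $x^2 = q (t)$ with eight branch points, so it is
  hyperelliptic of genus $3$. It is also a double cover of $E$ and of $Y$. Let
  $\pi$ be the first of these two covers and $D$ the graph of the second. Then
  $D (D^{\tr} (Q)) = 2 Q$, and $\pi_* D^{\tr} (Q)$ is a fiber of $E \to C$. For
  $i \le 4$, both $2 D^{\tr} (Q_i)$ and $2 \pi^* P_i$ equal the fiber of
  $Z \to C$ over $\beta_i$. Now apply Lemma \ref{lem:crit}.
\end{proof}

\section{Gluing via projection from a point}\label{sec:projection}

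We now treat the smooth members of the pencil other than $C$. Fix
$\theta \in k$ with $\rho (\theta) \neq 0$, and put
\begin{equation*}
  M = M_\theta, \qquad E = E_{M, \Delta}, \qquad
  \delta = - q^{\tr} \adj (M) \, q, \qquad
  F = x^{-2} \det (x^2 M - q \ell^2) ,
\end{equation*}
where $\adj$ denotes the adjugate. Since $q \ell^2$ has rank at most $2$, the
expression $F$ is a quartic form in $x, y, z$. Its coefficient of $x^4$ is
$\det M \neq 0$.

\begin{theorem}\label{thm:proj}
  \leavevmode
  \begin{enumerate}
    \item If $\delta \neq 0$, then the quartic $Z : F = 0$ is smooth, and there
      is a gluing map $\Jac (E) \times \Jac (Y) \to \delta \ast \Jac (Z)$ over
      $k$ with kernel $G_E$.
    \item If $\delta = 0$, then over $\kbar$ there is a gluing map with kernel
      $G_E$ onto the Jacobian of a hyperelliptic curve.
  \end{enumerate}
\end{theorem}

Let $C_M$ be the conic $M = 0$, and let $p + p'$ be the divisor that $L$ cuts
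out on it. Up to a non-zero square, $\delta$ is the discriminant of the
restriction of $M$ to $L$, as one sees by taking $q$ as a coordinate. Hence
$p = p'$ if and only if $\delta = 0$, and $k (p) = k (\sqrt{\delta})$. Neither
$p$ nor $p'$ lies on $C$, because $q$ and $r$ have no common root. We work over
$\kbar$ until the last step of the proof.

\subsection{The double cover}

For $a \in C_M$, the binary form $\ell^2 (a) = a_0 y^2 - 2 a_1 y z + a_2 z^2$
has discriminant $4 \Delta (a)$. Choosing a square root $v$ of $\Delta (a)$
amounts to choosing its root $[\ell] = (y : z) = (a_1 + v : a_0)$. This
identifies $E$ over $k$ with the Poncelet curve
\begin{equation*}
  E = \{ (a, [\ell]) \in C_M \times \PP^1 : \ell^2 (a) = 0 \} .
\end{equation*}
Both of its projections have degree $2$.

Let $m_a$ be the line that cuts out $p + a$ on $C_M$. We define $Z_p$ to be the
smooth projective model of the curve
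\begin{equation*}
  \{ (a, \ell) : a \in C_M \setminus \{ p, p' \}, \
     \text{$M - q \ell^2$ vanishes on $m_a$} \} .
\end{equation*}
Here $\ell$ is an actual polynomial and is not taken up to scalars. The form
$M - q \ell^2$ always vanishes at $p$. So it vanishes on $m_a$ if and only if
it vanishes at $a$ and its bilinear form vanishes at $(p, a)$. These two
conditions read
\begin{equation}\label{eq:cover}
  \ell^2 (a) = 0 \quad \text{and} \quad h (a) \, \ell^2 (p) = 1,
  \qquad \text{where } h (a) = \frac{q (a)}{2 M (p, a)} .
\end{equation}
Therefore $\pi_p (a, \ell) = (a, [\ell])$ exhibits $Z_p$ as the double cover of
$E$ given by $x^2 = h (a) \, \ell^2 (p)$. Its involution is
$\ell \mapsto - \ell$.

\begin{lemma}\label{lem:genus}
  The curve $Z_p$ is connected of genus $3$.
\end{lemma}

\begin{proof}
  We compute the divisor on $E$ of $h (a) \, \ell^2 (p)$, which is a rational
  section of the pullback of $\mathcal{O}_{\PP^1} (2)$. Let
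  $\ell_1^2, \ell_2^2$ be the two distinct tangents to $C$ through $p$, and let
  $\ell_j^2$ cut out $p + a_j$ on $C_M$. Then $\ell^2 (p)$ has divisor
  $\sum_j \big( (p, [\ell_j]) + (a_j, [\ell_j]) \big)$. The function $h$ has
  divisor $(p + p') - 2 p = p' - p$ on $C_M$, and the fiber of $E$ over $p$ is
  $\sum_j (p, [\ell_j])$. So the product has divisor
  \begin{equation*}
    (a_1, [\ell_1]) + (a_2, [\ell_2]) + (\text{the fiber of $E$ over $p'$}) .
  \end{equation*}
  This fiber consists of two distinct points, as $p' \notin C$. Moreover
  $a_j \neq p'$, since otherwise the separable form $q$ would be a multiple of
  $\ell_j^2$. Hence $\pi_p$ has exactly four branch points, and the
  Riemann--Hurwitz formula gives the result.
\end{proof}

\subsection{The correspondence}

Projection from $p$ defines a map $C \to C_M$ of degree $2$, whose fiber over
$a$ is $m_a \cap C$. It fixes $\beta_1, \dots, \beta_4$, as these lie on both
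conics. We thus have two maps of degree $4$,
\begin{equation*}
  f : Z_p \to E \to C_M \qquad \text{and} \qquad g : Y \to C \to C_M .
\end{equation*}
They are separable because the characteristic is not $2$.

Let $a \in C_M$ be general, and write
$g^* (a) = Q + \overline{Q} + Q' + \overline{Q'}$. If $\zeta = (a, \ell)$ is a
point of $Z_p$, then $r = q \ell^2$ on $m_a \cap C$, and so
$p_Y = (q \ell)^2$ there. The equation $w = q (t) \ell (t)$ therefore selects
one point of $Y$ above each of the two points of $m_a \cap C$. Let
$D_p (\zeta)$ be the sum of the selected points. Let $D_p$ be the reduced
divisor on $Z_p \times Y$ obtained by letting $\zeta$ vary and taking the
closure.

\begin{lemma}\label{lem:corr}
  The map $\phi_p = \pi_p^* + D_p^{\tr}$ is a gluing map with kernel $G_E$.
\end{lemma}

\begin{proof}
  We check the hypotheses of Lemma \ref{lem:crit}. For general $\zeta$ we have
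  $D_p (\zeta) + \overline{D_p (\zeta)} = g^* (f (\zeta))$. So $D_p$ and its
  conjugate add up to the divisor $Z_p \times_{C_M} Y$, which is finite over
  both factors. It follows that
  \begin{equation*}
    D_p^{\tr} (Q) + D_p^{\tr} (\overline{Q}) = f^* (g (Q))
    \qquad \text{for every $Q \in Y$} .
  \end{equation*}
  For $i \le 4$ this gives
  $2 D_p^{\tr} (Q_i) = f^* (\beta_i) = 2 \pi_p^* P_i$, which proves (ii).

  A linear polynomial is determined by two of its values. So the four points of
  $Z_p$ above a general $a$ yield four different divisors, which must be
  \begin{equation*}
    Q + Q', \qquad Q + \overline{Q'}, \qquad
    \overline{Q} + Q', \qquad \overline{Q} + \overline{Q'} .
  \end{equation*}
  Let $\zeta_1$ and $\zeta_2$ yield the first two. Then
  $D_p^{\tr} (Q) = \zeta_1 + \zeta_2$, and
  $D_p (D_p^{\tr} (Q)) - 2 Q = Q' + \overline{Q'}$ is a canonical divisor. The
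  involution $\ell \mapsto - \ell$ conjugates both points of $D_p (\zeta)$, so
  it does not exchange $\zeta_1$ and $\zeta_2$. Hence
  $\pi_p (\zeta_1) + \pi_p (\zeta_2)$ is the whole fiber of $E \to C_M$ over
  $a$, and its class does not depend on $a$. This proves (i).
\end{proof}

\subsection{The plane model}

\begin{lemma}\label{lem:plane}
  If $p = p'$, then $Z_p$ is hyperelliptic. If $p \neq p'$, then $Z : F = 0$ is
  smooth, and $(a, y - z t) \mapsto (1 : y : z)$ defines an isomorphism
  $Z_p \to Z$.
\end{lemma}

\begin{proof}
  If $p = p'$, then $h$ is a non-zero constant. The degree-$4$ map
  $Z_p \to E \to \PP^1$ then factors through the smooth conic
  $x^2 = h \, \ell^2 (p)$ in the $(x : y : z)$-plane, and $Z_p$ is a double
  cover of this conic.

  Let $p \neq p'$. A conic that contains a line is singular, so the image of
  $Z_p$ lies in $F = 0$. The conic $M - q \ell^2$ cuts out $p + p'$ on $L$. It
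  is therefore smooth at $p$, and $m_a$ is its tangent there. This recovers $a$
  as a rational function of $(y, z)$, so $Z_p$ is birational to its image. An
  integral plane curve of degree at most $4$ and of geometric genus $3$ is a
  smooth quartic. Hence the image is smooth and $F$ is its equation.
\end{proof}

\subsection{The twist}

Suppose that $p \neq p'$. By Lemma \ref{lem:plane} we may identify both $Z_p$
and $Z_{p'}$ with $Z$.

\begin{lemma}\label{lem:sign}
  We have $\phi_{p'} = - \phi_p$.
\end{lemma}

\begin{proof}
  Let $\zeta = (1 : y : z)$ be a general point of $Z$. The conic $M - q \ell^2$
  contains a line through $p$ and a line through $p'$, and it does not contain
  $L$. Hence
  \begin{equation}\label{eq:split}
    M - q \ell^2 = m m' ,
  \end{equation}
  where the linear forms $m$ and $m'$ cut out $p + a$ and $p' + a'$ on $C_M$,
  say.

  Restricting \eqref{eq:split} to $C_M$ shows that $\ell^2$ cuts out $a + a'$.
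  So $\pi_p (\zeta) + \pi_{p'} (\zeta) = (a, [\ell]) + (a', [\ell])$ is a fiber
  of $E \to \PP^1$.

  Restricting \eqref{eq:split} to $C$ gives $p_Y - (q \ell)^2 = q m m'$. So the
  cubic $w = q \ell$ cuts out $Q_5 + Q_6 + D_p (\zeta) + D_{p'} (\zeta)$ on
  $Y$, and this divisor lies in three times the canonical class.

  Thus the classes of $\pi_p (\zeta) + \pi_{p'} (\zeta)$ and of
  $D_p (\zeta) + D_{p'} (\zeta)$ do not depend on $\zeta$. This says that
  $\phi_p^\dagger + \phi_{p'}^\dagger = 0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:proj}]
  Part (ii) and the smoothness in Part (i) follow from Lemmas \ref{lem:corr}
  and \ref{lem:plane}. Let $\delta \neq 0$. The curves $E$, $Y$ and $Z$ are
  defined over $k$, and $\phi_p$ is defined over $k (p) = k (\sqrt{\delta})$.
  If this field is $k$, we are done. Otherwise its non-trivial automorphism
  sends $\phi_p$ to $\phi_{p'} = - \phi_p$. This means that $\phi_p$ descends
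  to a map to $\delta \ast \Jac (Z)$ over $k$.
\end{proof}

\section{Gluing over the base field}\label{sec:algorithm}

\subsection{The algorithm}

\begin{algorithm}\label{alg:glue}
  This algorithm lists the plane quartics that glue $X$ and $Y$ over $k$,
  together with their twisting scalars.

  \emph{Input}: The cubic $p_X$, with leading coefficient $c$, and the
  polynomial $p_Y$.

  \emph{Output}: A finite list of pairs $(Z, \mu)$.

  \emph{Steps}:
  \begin{enumerate}
    \item List the gluing data. That is, for each factor $q$, form $\rho$ by
      \eqref{eq:rho}, and keep those of the six M\"obius transformations
      $\gamma$ from the roots of $\rho$ to the roots of $p_X$ that are defined
      over $k$. Carry out the remaining steps for each $(q, \gamma)$.
    \item If $\gamma (\infty) = \infty$, discard the datum. Otherwise write
      \begin{equation*}
        \gamma (\lambda) = e_0 + \frac{\epsilon}{\theta - \lambda}
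        \qquad \text{with $e_0, \theta \in k$ and $\epsilon \in k^*$} .
      \end{equation*}
    \item Put $M = M_\theta$ as in \eqref{eq:M} and
      $\delta = - q^{\tr} \adj (M) \, q$. If $\delta = 0$, discard the datum.
    \item Choose $\nu$ in the square class of $- c \, \epsilon \, \rho (\theta)$.
      Output
      \begin{equation}\label{eq:Z}
        Z : x^{-2} \det (\nu x^2 M - q \ell^2) = 0, \qquad \mu = \nu \delta .
      \end{equation}
  \end{enumerate}
\end{algorithm}

Note that $\rho (\theta) \neq 0$, because $\gamma$ has its pole at $\theta$ and
is finite at the roots of $\rho$.

\begin{theorem}\label{thm:all}
  Let $(q, \gamma)$ be a gluing datum, and let
  $A = (X \times \Jac (Y)) / G (q, \gamma)$ with its principal polarization. If
  $\gamma (\infty) = \infty$ or $\delta = 0$, then over $\kbar$ the variety $A$
  is the Jacobian of a hyperelliptic curve. Otherwise the quartic $Z$ in
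  \eqref{eq:Z} is smooth, and $A \cong \mu \ast \Jac (Z)$ over $k$.
\end{theorem}

\begin{proof}
  Suppose that $\gamma (\infty) = \infty$, and let $E = E_{\Delta, M_0}$. By
  Remark \ref{rem:quartic}, the affine substitution $e = \gamma (-s)$ gives an
  isomorphism $\Jac (E) \to X$ over $\kbar$ that sends $[P_i - P_j]$ to
  $T_{ij}$. So Proposition \ref{prop:fiber} applies.

  Otherwise let $E = E_{M, \Delta}$. Since
  $s M + \Delta = s M_{\theta - 1/s}$, Lemma \ref{lem:jac} presents $\Jac (E)$
  as
  \begin{equation*}
    w^2 = - \tfrac{1}{4} \rho (\theta) (s - s_{12})(s - s_{13})(s - s_{14}),
    \qquad s_{ij} = \frac{1}{\theta - \theta_{ij}} .
  \end{equation*}
  We have $\gamma (\theta_{ij}) = e_0 + \epsilon s_{ij}$, so the substitution
  $e = e_0 + \epsilon s$ turns $X$ into
  \begin{equation*}
    w^2 = c \, \epsilon^3 (s - s_{12})(s - s_{13})(s - s_{14}) .
  \end{equation*}
  Hence $X \cong \nu \ast \Jac (E)$ over $k$, with $T_{ij}$ corresponding to
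  $[P_i - P_j]$.

  Now apply Theorem \ref{thm:proj} to the curve $Y_\nu : w^2 = q \cdot \nu r$
  and the form $\nu M$, which restricts to $\nu r$ on $C$. This leaves $E$
  unchanged, multiplies $\delta$ by $\nu^2$, and turns $F$ into the quartic in
  \eqref{eq:Z}. If $\delta = 0$, we obtain a hyperelliptic Jacobian over
  $\kbar$. If $\delta \neq 0$, then $Z$ is smooth and we obtain a gluing map
  \begin{equation*}
    \Jac (E) \times \Jac (Y_\nu) \to \delta \ast \Jac (Z)
  \end{equation*}
  over $k$ with kernel $G_E$. The automorphism $-1$ commutes with this map,
  preserves the polarizations, and acts trivially on $2$-torsion. Twisting both
  sides by $\nu$ therefore gives a gluing map
  $X \times \Jac (Y) \to (\nu \delta) \ast \Jac (Z)$ over $k$ with kernel
  $G (q, \gamma)$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
  By Theorem \ref{thm:all}, every pair in the output has the required property.

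  Conversely, let $Z'$ be a smooth plane quartic over $k$, and let
  $X \times \Jac (Y) \to \mu' \ast \Jac (Z')$ be a gluing map over $k$. Its
  kernel is Galois stable. It is also indecomposable, because a polarized
  Jacobian has an irreducible theta divisor and so is not a product. By
  Proposition \ref{prop:data}, the kernel equals $G (q, \gamma)$ for some
  gluing datum. As $Z'$ is not hyperelliptic, Theorem \ref{thm:all} and
  Torelli's theorem show that this datum is not discarded. It yields a pair
  $(Z, \mu)$ with $\mu' \ast \Jac (Z') \cong \mu \ast \Jac (Z)$ as polarized
  varieties over $k$.

  Over the separable closure of $k$, this gives a polarized isomorphism
  $\psi : \Jac (Z') \to \Jac (Z)$ with $\sigma (\psi) = \chi (\sigma) \psi$ for
  all Galois automorphisms $\sigma$, where $\chi$ is the quadratic character of
  $\mu \mu'$. Write $\psi = \pm f_*$ for an isomorphism $f : Z' \to Z$. The
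  uniqueness of $f$ and of the sign gives $\sigma (f) = f$ and
  $\chi (\sigma) = 1$. So $Z' \cong Z$ over $k$, and $\mu' = \mu$ in
  $k^* / (k^*)^2$.
\end{proof}

\subsection{Examples}

The following comparisons with \cite{hss} are not part of the proof. For
calculations, let $n = (y^2, - 2 y z, z^2)^{\tr}$ be the coefficient vector of
$\ell^2$, and let $\times$ denote the cross product. The quartic in
\eqref{eq:Z} expands as
\begin{equation}\label{eq:expand}
  \nu^3 \det (M) \, x^4 - \nu^2 \big( q^{\tr} \adj (M) \, n \big) x^2
  - \tfrac{1}{4} \nu \, M (q \times n) .
\end{equation}

\begin{example}\label{ex:legendre}
  Let $p_X = e (e - 1)(e - \alpha)$, $q = t^2 + a t + b$ and
  $r = t (t - 1)(t - \beta)$. Then
  $\rho (\lambda) = \lambda (\lambda + 1)(\lambda + \beta)$. Let $\gamma$ send
  $0, -1, - \beta$ to $0, 1, \alpha$. It fixes $\infty$ if and only if
  $\alpha = \beta$. Otherwise
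  \begin{equation*}
    \theta = \frac{\beta (\alpha - 1)}{\beta - \alpha}, \qquad
    \epsilon = - \theta (\theta + 1),
  \end{equation*}
  and we may take $\nu = 1 / (\theta + \beta)$. After multiplication by
  $4 (\beta - \alpha)^2 / \nu^2$, the form \eqref{eq:expand} agrees term by
  term with the interpolated quartic displayed in \cite[\S 2.2]{hss}. The
  twisting scalar displayed in \cite[\S 2.5]{hss} equals
  $4 \beta (\beta - 1)(\beta - \alpha)^3 \delta$, which lies in the square
  class of $\nu \delta$.
\end{example}

\begin{example}
  In \cite[\S 2.7]{hss}, the curves over $\QQ$ with
  \begin{equation*}
    p_X = 4 e^3 + 5 e^2 - 98 e + 157, \qquad
    p_Y = (t^2 + t - 1)(t^4 - t^3 + 2 t^2 - t - 1)
  \end{equation*}
  are glued in order to produce a rational point of order $70$. Here
  $\rho (\lambda) = \lambda^3 - 2 \lambda^2 + 5 \lambda - 8$ and
  $\gamma (\lambda) = (24 - 11 \lambda) / (8 - 5 \lambda)$. So $\theta = 8/5$,
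  $\epsilon = 32/25$ and $\delta = 4$, and we may take $\nu = 5$. We find that
  $\mu$ is the class of $5$ and that
  \begin{equation*}
    Z : 32 x^4 - (3 y^2 - 132 y z + 37 z^2) x^2
        + 3 y^4 - 14 y^3 z + 7 y^2 z^2 - 6 y z^3 - 2 z^4 = 0 .
  \end{equation*}
  The equation in the arXiv text of \cite{hss} has the opposite sign in front
  of the bracket. A point count confirms the sign given here. Both $X$ and $Y$
  have five points over $\FF_3$, where $5$ is not a square, so $Z$ must have
  two. The curve above has two points over $\FF_3$, while the opposite sign
  gives four.
\end{example}

\end{document}
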